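\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\decision}[3]{\par\medskip\noindent\textsc{#1}\\
\textbf{Instance:} #2\\ \textbf{Question:} #3\par\medskip}

\title{A Short Hardness Proof for Planar Constraint Logic\\ of Bounded Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nondeterministic Constraint Logic (NCL) is a standard source of
\PSPACE-hardness proofs. Van der Zanden \cite{zanden} showed that it is
\PSPACE-complete on planar AND/OR graphs of bounded bandwidth, in both its
configuration-to-configuration and its configuration-to-edge form. We give a
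short proof of this theorem that starts from a Turing machine and verifies every
gadget it uses. The tape is stored as a set of overlapping dominoes, which removes
\textsc{$H$-Word Reconfiguration} from the argument. Edges are crossed with a
ten-vertex gadget whose correctness comes down to the distributive law.
\end{abstract}

\section{Introduction}

\textsc{Nondeterministic Constraint Logic} (NCL), due to Hearn and Demaine
\cite{hearn05,hdbook}, asks whether the edges of a weighted graph can be reversed
one at a time to reach a goal, while every vertex keeps enough incoming weight.
They proved it \PSPACE-complete on planar graphs with just two kinds of vertices,
AND and OR. Van der Zanden \cite{zanden} showed that the graphs can in addition be
taken to have bounded bandwidth. Reductions that replace vertices locally inherit
this bound, and the theorem continues to be used in this way
\cite{fuchs,hirahara}.

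The proof in \cite{zanden}, the only one we know of, rests on two earlier
constructions. The first is Wrochna's hardness proof for \textsc{$H$-Word
Reconfiguration} \cite{wrochna}. It turns a Turing machine into a rewriting
system, then into a system that changes one letter at a time, and then into
$H$-words. The second is the crossover of Hearn and Demaine, which contains four
copies of a half-crossover, each of which contains red-blue conversion gadgets.

We replace both. Our constraint graph has a vertex for each tape cell and a vertex
for each \emph{domino}, a pair of letters placed on two adjacent cells. Its one
requirement is that mutually compatible dominoes cover the tape, and this is
enough to simulate the machine. Our crossover is a cycle of eight AND vertices
around two OR vertices. It expresses the identity
\begin{equation}\label{eq:dist}
(A\vee C)\wedge(B\vee D)=(A\wedge B)\vee(B\wedge C)\vee(C\wedge D)\vee(D\wedge A),
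\end{equation}
whose left side describes two crossing edges and whose right side pairs only
neighbouring edges. The only results we assume are Savitch's theorem and the
existence of a \PSPACE-complete language. Table~\ref{tab:compare} compares the two
proofs.

\begin{table}[h]
\centering\small
\caption{Ingredients of the two proofs.}\label{tab:compare}
\smallskip
\begin{tabular}{|p{2.9cm}|p{7cm}|p{3.9cm}|}
\hline
Task & Earlier proof \cite{zanden,wrochna,hearn05} & This paper\\ \hline
Simulating a machine & rewriting, one-letter rewriting, $H$-words, NCL
 & rewriting, NCL\\ \hline
Crossing two edges & two nested gadgets, with 38 vertices before conversions are added
 & one gadget, 10 vertices\\ \hline
Adjusting weights & red-blue conversion and two edge terminators
 & one gadget, 7 vertices\\ \hline
Target edge variant & a modification of the proof in \cite{wrochna}
 & the same graph\\ \hline
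\end{tabular}
\end{table}

Several ideas are borrowed. Writing machine steps as rewriting rules goes back to
Post \cite{post}, and it is classical that a deterministic machine may also be run
backwards without harm (see \cite{lewis}). We use both facts as Wrochna does. His
$H$-words are also made of overlapping pairs of letters, and a missing domino
plays a role similar to his special symbols. Our cell and domino vertices are
modelled on the universal and character vertices of \cite{zanden}. Splitting
vertices into trees is standard, and our seven-vertex gadget is a compact form of
the paired red-blue conversion of \cite{hearn05}. Turing machines have also been
used to obtain bounded-bandwidth hardness for motion-planning gadgets \cite{mit}.
To our knowledge, the domino covers and the crossover are new.

\section{Preliminaries}

\subsection{Constraint Logic}

\begin{definition}[Constraint Graph]
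In a \emph{constraint graph}, every edge has a weight and every vertex has a
minimum inflow. A \emph{configuration} orients all edges. It \emph{satisfies} a
vertex if the weights of the edges pointing to that vertex add up to at least its
minimum inflow, and it is \emph{legal} if it satisfies all vertices. A \emph{move}
reverses one edge, leading from one legal configuration to another.
\end{definition}

Edges of weight 1 are \emph{red} and edges of weight 2 are \emph{blue}. An
\emph{OR vertex} has three blue edges, an \emph{AND vertex} has one blue and two
red edges, and both have minimum inflow 2. We consider two problems.

\decision{NCL, configuration-to-configuration (C2C)}
{A constraint graph with legal configurations $C_1$ and $C_2$.}
{Does some sequence of moves lead from $C_1$ to $C_2$?}

\decision{NCL, configuration-to-edge (C2E)}
{A constraint graph with a legal configuration $C_1$ and an edge $e$.}
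{Does some sequence of moves starting in $C_1$ reverse $e$?}

Moves can be guessed one at a time in polynomial space. Both problems are
therefore in \PSPACE{} by Savitch's theorem \cite{savitch}, which says that
nondeterministic and deterministic polynomial space coincide.

In intermediate graphs we allow parallel edges (but no loops) and three further
kinds of vertices, all of whose edges are blue.
\begin{itemize}
\item A \textbf{clause} is satisfied if at least one of its edges points in. A
clause of degree 3 is an OR vertex.
\item A \textbf{switch} has its edges divided into two nonempty groups, and is
satisfied if all edges of at least one group point in. A switch with groups of
sizes 1 and 2 is a \emph{blue AND}.
\item A \textbf{crossing} has edges $A,B,C,D$ in this cyclic order, and is
satisfied if at least one of $A,C$ and at least one of $B,D$ point in.
\end{itemize}
Every kind of vertex is \emph{monotone}: gaining an incoming edge keeps it
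satisfied.

\subsection{Constraint Logic Gadgets}

A \emph{gadget} for a vertex $v$ is a graph that is put in the place of $v$. The
edges of $v$ are attached to it and are called \emph{ports}; its own edges are
\emph{interior}. For a set $I$ of ports, ``under $I$'' means that exactly the
ports in $I$ point in.

\begin{definition}[Simulation]
A gadget \emph{simulates} $v$ if the following hold.
\begin{enumerate}
\item[(a)] If some orientation of the interior satisfies all vertices of the
gadget under $I$, then $v$ is satisfied under $I$.
\item[(b)] For every $I$ under which $v$ is satisfied, one can choose such an
orientation $\kappa(I)$, so that whenever $I\subseteq J$, moves on interior edges
lead from $\kappa(I)$ to $\kappa(J)$ under $J$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:replace}
Replacing a vertex by a gadget that simulates it, and extending the given
configurations by $\kappa$, does not change the answer to a C2C or C2E instance.
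\end{lemma}

\begin{proof}
By (a), ignoring the interior edges turns a sequence of moves in the new graph
into one in the old graph. Conversely, an old move on an edge other than a port
can be copied. So can a move that turns a port inwards, changing $I$ to $J$, by
monotonicity; we then pass from $\kappa(I)$ to $\kappa(J)$ using (b). A move that
turns a port outwards is the reverse of such a move.
\end{proof}

\paragraph{Splitting.} To \emph{split} $v$, we move some of its edges to a new
vertex $u$ and add a blue edge $f=uv$, which takes their place in the constraint
of $v$. We do this in three ways:
\begin{enumerate}
\item[(i)] move two edges of a clause, and let $u$ be an OR vertex;
\item[(ii)] move two edges from one group of a switch, and let $u$ be a blue AND
in which $f$ is a group by itself;
\item[(iii)] move one blue edge, and let $u$ be a clause of degree 2. This
subdivides the edge.
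\end{enumerate}

\begin{lemma}\label{lem:split}
In each case, $u$ and $v$ together simulate the original vertex.
\end{lemma}

\begin{proof}
The vertex $u$ is satisfied whenever $f$ points to it. It allows $f$ to point to
$v$ exactly when (i) one of the moved edges, (ii) both moved edges, or (iii) the
moved edge points in. So $u$ and $v$ can both be satisfied under $I$ if and only
if the original vertex is. Let $\kappa(I)$ be any orientation of $f$ that
satisfies both. As $f$ is the only interior edge, (b) needs at most one move.
\end{proof}

The other two gadgets are \emph{wheels} (Figure~\ref{fig:wheels}). A wheel has a
\emph{ring} of AND vertices, joined in a cycle by their red edges, around a clause
called the \emph{hub}. The blue edge of each ring vertex is either a port or a
\emph{spoke} to the hub. A ring vertex whose blue edge points away from it needs
both of its red edges, which leaves each of its ring neighbours with at most one.
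Hence, when all ring vertices are satisfied:
\begin{itemize}
\item[($*$)] If the blue edge of a ring vertex points away from it, then both of
its ring neighbours receive their blue edges.
\end{itemize}

\begin{figure}[t]
\centering
\tikzset{vx/.style={circle,draw=black,thin,fill=gray!25,inner sep=0pt,
  minimum size=5mm,font=\footnotesize},
  re/.style={red,semithick},be/.style={blue,line width=1.8pt}}
\begin{tikzpicture}[>=stealth]
\node[vx] (h) at (0,0) {$h$};
\node[vx] (p) at (90:1.5) {$p$};
\node[vx] (x) at (150:1.5) {$x$};
\node[vx] (r1) at (210:1.5) {$r_1$};
\node[vx] (r2) at (270:1.5) {$r_2$};
\node[vx] (r3) at (330:1.5) {$r_3$};
\node[vx] (y) at (30:1.5) {$y$};
\draw[re] (x)--(p); \draw[re] (y)--(p);
\draw[re,->] (r1)--(x); \draw[re,->] (r3)--(y);
\draw[re,->] (r1)--(r2); \draw[re,->] (r3)--(r2);
\draw[be,->] (h)--(r1); \draw[be,->] (h)--(r3); \draw[be,->] (r2)--(h);
\draw[be] (p)--(90:2.3); \node at (90:2.6) {$P$};
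\draw[be] (x)--(150:2.3); \node at (150:2.6) {$X$};
\draw[be] (y)--(30:2.3); \node at (30:2.6) {$Y$};
\node at (0,-3.2) {(a) Blue AND};
\begin{scope}[xshift=7cm]
\foreach \g in {0,45,90,135,180,225,270,315} {\node[vx] (n\g) at (\g:1.5) {};}
\foreach \g/\k in {0/45,45/90,90/135,135/180,180/225,225/270,270/315,315/0}
  {\draw[re] (n\g)--(n\k);}
\node[vx] (h1) at (0,0.5) {}; \node[vx] (h2) at (0,-0.5) {};
\draw[be] (h1)--(h2);
\draw[be] (h1)--(n45); \draw[be] (h1)--(n135);
\draw[be] (h2)--(n225); \draw[be] (h2)--(n315);
\foreach \g/\k in {90/A,0/B,270/C,180/D}
  {\draw[be] (n\g)--(\g:2.3); \node at (\g:2.6) {$\k$};}
\node at (0,-3.2) {(b) Crossover, with its hub split};
\end{scope}
\end{tikzpicture}
\caption{The two wheels. Thin edges are red and thick edges are blue. The arrows
in (a) show the orientations shared by all $\kappa(I)$.}
\label{fig:wheels}
\end{figure}

\paragraph{Blue AND Gadget.} The ring is $p,x,r_1,r_2,r_3,y$ in cyclic order. The
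vertices $p,x,y$ carry ports $P,X,Y$, and $r_1,r_2,r_3$ carry spokes to the hub
$h$, which is an OR vertex.

\begin{lemma}\label{lem:and}
This wheel simulates a blue AND with groups $\{P\}$ and $\{X,Y\}$.
\end{lemma}

\begin{proof}
If $P$ points out, then $X$ and $Y$ point in by ($*$). This is (a). For (b),
always orient
\[
r_2\to h,\qquad h\to r_1,\ h\to r_3,\qquad r_1\to r_2,\ r_3\to r_2,\qquad
r_1\to x,\ r_3\to y .
\]
This satisfies $h,r_1,r_2,r_3$ and gives $x$ and $y$ one red edge each. In
$\kappa(I)$, let $xp$ point to $p$ exactly when $X\in I$, and let $yp$ point to
$p$ exactly when $Y\in I$. Then $x$ and $y$ are satisfied, and so is $p$, as $I$
contains $P$ or both $X$ and $Y$. Passing to $\kappa(J)$ only takes red edges away
from vertices whose port is in $J$, so these reversals are moves.
\end{proof}

\paragraph{Crossover Gadget.} The ring has eight vertices. Every second one
carries a port, in the cyclic order $A,B,C,D$. The four vertices between them,
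the \emph{corners}, carry spokes.

\begin{lemma}\label{lem:cross}
This wheel simulates a crossing.
\end{lemma}

\begin{proof}
By \eqref{eq:dist}, a crossing is satisfied exactly when two cyclically
consecutive ports point in. The hub needs a spoke from some corner, and by ($*$)
the two ports next to that corner then point in. This is (a).

For (b), define $\kappa(I)$ as follows. The red edges at a vertex with a port
point away from it if the port is in $I$, and towards it otherwise. A spoke points
to the hub if both ports next to its corner are in $I$, and to the corner
otherwise. Every ring vertex receives its blue edge or both red edges, and the hub
receives a spoke. To reach $\kappa(J)$, first reverse the red edges at the ports in
$J\setminus I$; each vertex that loses one has its port pointing in. Then reverse
the spokes that still differ; each corner that loses one has both red edges.
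\end{proof}

After inserting this wheel we split its hub by (i), moving two consecutive spokes.
The result is planar and consists of eight AND vertices and two OR vertices.

\subsection{Turing Machines}\label{sec:tm}

Fix a deterministic one-tape machine $M$, with tape alphabet $\Gamma$ and states
$Q$, that decides a \PSPACE-complete language in polynomial space. We may assume
that the head moves in every step, that the accepting state has no transitions and
is not the initial state, and that $M$ accepts only with a blank tape and its head
on the starting cell.

Let $\Sigma=\Gamma\cup(Q\times\Gamma)$, and call the letters in $Q\times\Gamma$
\emph{heads}. From an input $z$ we compute in polynomial time two words
$s,t\in\Sigma^n$ that describe the initial and the accepting configuration of $M$.
We pad them with blanks so that the run on $z$ stays within cells $3,\dots,n-2$. A
transition that reads $a$ in state $q$, writes $a'$ and enters state $q'$ gives,
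for every $g\in\Gamma$, the \emph{rule}
\[
(q,a)\,g\to a'\,(q',g)\quad\text{if it moves right},\qquad
g\,(q,a)\to(q',g)\,a'\quad\text{if it moves left}.
\]
Write $w\to w'$ if $w'$ arises from $w$ by applying a rule to two adjacent
letters. Starting from $s$, these rewritings follow the run of $M$ on $z$. Two
words are \emph{equivalent} if they are connected by rewritings applied forwards
or backwards.

\begin{lemma}\label{lem:tm}
If $s$ is equivalent to a word containing a head in the accepting state, then $M$
accepts $z$.
\end{lemma}

\begin{proof}
Rules preserve the number of heads, so we only need to consider words with one
head. Call such a word \emph{good} if zero or more forward rewritings bring its
head into the accepting state. Let $w\to w'$. If $w'$ is good, so is $w$. If $w$
is good, then so is $w'$, because the head of $w$ is not yet accepting and $w'$ is
its only successor. So every word equivalent to a good word is good, and in
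particular $s$ is.
\end{proof}

\subsection{Graph Parameters}

\begin{definition}[Bandwidth]
A graph has \emph{bandwidth} at most $b$ if its vertices can be listed so that
adjacent vertices are at most $b$ places apart.
\end{definition}

Such a graph has treewidth at most $b$, with sets of $b+1$ consecutive vertices as
bags. If each vertex is replaced by a gadget of at most $k$ vertices, then listing
the gadgets in the old order shows that the new bandwidth is less than $k(b+1)$.

\section{Nondeterministic Constraint Logic on Bounded Bandwidth}

We first build a graph of clauses and switches that simulates $M$, and then make
it a planar AND/OR graph. Below, ``bounded'' means bounded in terms of the fixed
machine $M$ alone.

\begin{theorem}[van der Zanden \cite{zanden}]\label{thm:c2c}
For some constant $c$, C2C NCL is \PSPACE-complete on simple planar graphs of AND
and OR vertices that have bandwidth at most $c$.
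\end{theorem}

\begin{proof}
Let $z,n,s,t$ be as in Section~\ref{sec:tm}. A \emph{domino} at position $i$,
where $1\le i<n$, is a pair of letters from $\Sigma$ written on cells $i$ and
$i+1$. Two distinct dominoes \emph{conflict} if
\begin{itemize}
\item they have adjacent positions and disagree on the cell they share, or
\item they have the same position and no rule rewrites one of them into the other.
\end{itemize}
The graph $G$ has a clause for every cell and a switch for every domino. Each
domino is joined to its two cells by \emph{cell edges}, which form one of its
groups. Each conflicting pair is joined by a \emph{conflict edge}, and the conflict
edges of a domino form its other group. This group is nonempty, since some domino
at an adjacent position disagrees with it.

A \emph{cover} is a set of pairwise non-conflicting dominoes that together lie on
all cells. For example, the $n-1$ adjacent pairs of a word $w\in\Sigma^n$ form a
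cover $D(w)$. A configuration \emph{represents} a cover $S$ if
\begin{itemize}
\item every domino in $S$ receives its conflict edges and directs its cell edges
to the cells, and
\item every domino outside $S$ receives its cell edges.
\end{itemize}
Such configurations exist and are legal. The only edges left unspecified are the
conflict edges between two dominoes outside $S$, which we call \emph{free}.

Let $C_s$ and $C_t$ represent $D(s)$ and $D(t)$. Choose a domino $d^*\in D(t)$
that contains the accepting head, and let $e$ be one of its cell edges. As
$d^*\notin D(s)$, the edge $e$ points to $d^*$ in $C_s$ and away from $d^*$ in
$C_t$.

\begin{claim}
If $M$ accepts $z$, then some sequence of moves leads from $C_s$ to $C_t$.
\end{claim}

\begin{proof}
Free edges can be reversed at will, so all configurations representing a cover $S$
are reachable from each other. Suppose that $d\notin S$ and $S\cup\{d\}$ is a
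cover. Then the conflict edges of $d$ are free. Directing them to $d$ and then
reversing the two cell edges of $d$ gives a configuration representing
$S\cup\{d\}$. Since moves can be undone, it suffices to get from $D(s)$ to $D(t)$
through covers, adding or removing one domino at a time.

Let $w\to w'$ be a step of the run, rewriting cells $i$ and $i+1$. Start from
$D(w)$ and remove the dominoes at positions $i-1$ and $i+1$. All cells stay
covered, because the padding ensures that positions $i-2$ and $i+2$ exist. Add the
domino of $w'$ at position $i$. It overlaps only the domino of $w$ at that
position, to which it is related by a rule, so there is no conflict. Now remove
the latter. What remains is a subset of $D(w')$, and we add its two missing
dominoes.
\end{proof}

\begin{claim}
If some sequence of moves starting in $C_s$ reverses $e$, then $M$ accepts $z$.
\end{claim}

\begin{proof}
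In a legal configuration, call a domino \emph{active} if at least one of its cell
edges points to a cell. An active domino must receive all of its conflict edges,
and every cell must receive an edge. The active dominoes therefore form a cover.
This cover is $D(s)$ at the start, and a move adds or removes at most one domino.

To \emph{read} a cover, choose one of its dominoes at each position where it has
any. The chosen dominoes lie on all cells and agree where they overlap, so they
spell a word, which we call a \emph{reading}. Changing the choice at one position
applies a rule to this word, forwards or backwards. So all readings of one cover
are equivalent. Moreover, two covers $S\subseteq S'$ have a common reading, since
a choice for $S$ extends to a choice for $S'$ that spells the same word.

By induction on the number of moves, every reading of the active cover is
equivalent to $s$. When $e$ has been reversed, $d^*$ is active, and a reading that
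chooses $d^*$ contains the accepting head. Lemma~\ref{lem:tm} now shows that $M$
accepts $z$.
\end{proof}

Every sequence from $C_s$ to $C_t$ reverses $e$. By the two claims, the C2C
instance $(G,C_s,C_t)$ and the C2E instance $(G,C_s,e)$ are thus both positive
exactly when $M$ accepts $z$. We now transform $G$ in three steps, which preserve
both answers by Lemmas~\ref{lem:replace}--\ref{lem:cross}.

\paragraph{Reducing the degree.} Let block $i$ consist of cell $i$ and the
dominoes at position $i$. A block has at most $|\Sigma|^2+1$ vertices, and every
edge stays within a block or joins consecutive blocks. So $G$ has bounded degree
and bounded bandwidth. Every cell has at least $|\Sigma|^2\ge4$ edges; split it by
(i) until it has three. Split the conflict group of every domino by (ii) until it
has one edge. The result $G_1$ is a simple graph of OR vertices and blue ANDs.
Each vertex was replaced by boundedly many, so the bandwidth $b$ of $G_1$ is
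bounded.

\paragraph{Drawing the graph.} List the vertices of $G_1$ in an order of bandwidth
$b$. Put the $j$th vertex at $(3j,-1)$, and lead its three edges straight to the
points $(3j-1,0)$, $(3j,0)$ and $(3j+1,0)$, one to each. Complete every edge by
joining its two points with a segment of slope $1$ followed by a segment of slope
$-1$. No line of slope $\pm1$ is used by two edges, so edges meet above the axis
only where exactly two of them cross.

Subdivide every edge by (iii) at each point where it is crossed. At each such
point, merge the two clauses of degree 2 into a single vertex. This vertex is a
crossing, and merging does not change which configurations are legal. We obtain a
plane graph $G_2$. Its vertices are distinct points of $(\frac12\mathbb Z)^2$ in a
horizontal strip of height $O(b)$, and every edge has horizontal extent at most
$3b+2$. Listing the vertices from left to right shows that $G_2$ has bandwidth
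$O(b^2)$.

\paragraph{Inserting the wheels.} Replace every blue AND and every crossing by its
wheel, and split the hubs of the crossovers. The ports of a wheel lie on its
outside in the required cyclic order (for a blue AND, $X$ and $Y$ are
interchangeable), so the graph stays planar. Only AND and OR vertices remain. The
graph is simple, because any parallel edges of $G_2$ end in a crossing, and a wheel
attaches its ports to distinct vertices. Each vertex was replaced by at most ten,
so the bandwidth is at most a constant $c=O(b^2)$.

All steps, including the extension of $C_s$ and $C_t$, take polynomial time. This
proves hardness, and membership in \PSPACE{} was noted above.
\end{proof}

The same graphs settle the other variant.

\begin{theorem}[van der Zanden \cite{zanden}]\label{thm:c2e}
For the same constant $c$, C2E NCL is \PSPACE-complete on simple planar graphs of
AND and OR vertices that have bandwidth, and hence treewidth, at most $c$.
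\end{theorem}

\begin{proof}
We showed that $(G,C_s,e)$ is positive exactly when $M$ accepts $z$, and that the
three transformations preserve this answer.
\end{proof}

\section{Applications}

The theorems above are those of \cite{zanden}, so the consequences drawn there
follow as before. They include the \PSPACE-completeness of \textsc{Independent Set
Reconfiguration} on planar graphs of maximum degree 3 and bounded bandwidth, and
of Rush Hour on boards of constant width. Some reductions need \emph{protected} OR
vertices. As observed in \cite{zanden}, these are obtained by a further local
replacement due to Hearn and Demaine \cite{hdbook}. It applies equally to our
graphs, and we do not reprove it.

Dropping the bandwidth bound leaves a proof of Hearn and Demaine's theorem on
planar AND/OR graphs that needs no quantifier gadgets or latches. The crossover of
Lemma~\ref{lem:cross} can also be used for any two crossing blue edges in other
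C2C or C2E reductions.

\section{Conclusions}

We have derived the hardness of planar AND/OR constraint logic of bounded
bandwidth directly from Turing machines, using one encoding of the tape, vertex
splitting and two small wheels.

We have not tried to make the constant small. The construction gives
$b=O(|\Sigma|^4)$ and so $c=O(|\Sigma|^8)$. The question from \cite{zanden} of how
small $c$ can be is not answered here. For the related problem of independent set
reconfiguration, NP-hardness is now known at treewidth four \cite{abbas}, and it
would be interesting to obtain \PSPACE-hardness of NCL at a comparably small
width.

\end{document}
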